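\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\calclayout
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddd}{\mathrm d}
\newcommand{\Leb}{\mathrm L}
\newcommand{\Con}{\mathrm C}
\newcommand{\Sob}{\mathrm W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dv}{\mathfrak D_v^{\sigma}}
\newcommand{\Dvs}{\mathfrak D_v^{\sigma,*}}

\begin{document}

\title[Kinetic Gagliardo--Nirenberg inequalities]
{A short proof of the kinetic Gagliardo--Nirenberg inequalities with nonlocal diffusion}
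\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niebel's Gagliardo--Nirenberg inequalities for the kinetic
$p$-Laplace equation with nonlocal diffusion of Gagliardo or Bessel type. An average against
a sheared bump function replaces the critical kinetic trajectories, and the Hardy--Littlewood
maximal theorem then yields both inequalities at once. The proof requires no smoothness and
works for every $p\in(1,\infty)$, beyond the range that was conjectured to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge1$, an order $\sigma\in(0,1)$ and an exponent $p\in(1,\infty)$. We write
$p'=p/(p-1)$, $z=(t,x,v)\in\R^{1+2d}$ and $\cT=\partial_t+v\cdot\nabla_x$. This note concerns
the two nonlocal kinetic $p$-Laplace equations studied by Niebel in \cite{N}. The first one,
of Gagliardo type, reads
\begin{equation}\label{eq:gag}
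  \cT f=\tfrac12\Dvs\bigl(|\Dv f|^{p-2}\Dv f\bigr)\qquad\text{in }\R^{1+2d}.
\end{equation}
With $\ddd\eta(h)=|h|^{-d}\dd h$, the nonlocal gradient and divergence are given by
\[
  \Dv g(v,h)=\frac{g(v+h)-g(v)}{|h|^\sigma},
  \qquad
  \langle\Dvs S,\varphi\rangle=-\iint S(v,h)\,\Dv\varphi(v,h)\dd\eta(h)\dd v,
\]
where $\varphi$ is a test function and $(t,x)$ are parameters. Scaling dictates the exponents
\begin{equation}\label{eq:exponents}
  q:=\frac{2p(d\sigma+d+\sigma)}{d(p\sigma+2)},
  \qquad
  \theta:=\frac{d\sigma+2d+\sigma}{2(d\sigma+d+\sigma)},
  \qquad
  1-\theta=\frac{\sigma(d+1)}{2(d\sigma+d+\sigma)}.
\end{equation}

\begin{theorem}\label{thm:gag}
Let $f\in\Leb^p(\R^{1+2d})$ with $\Dv f\in\Leb^p(\ddd\eta\otimes\ddd z)$, and suppose that
$\cT f=\Dvs S$ in distributions for some $S\in\Leb^{p'}(\ddd\eta\otimes\ddd z)$. Then, with
$C=C(d,\sigma,p)$,
\[
  \|f\|_{\Leb^q(\R^{1+2d})}
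  \le C\,\|\Dv f\|_{\Leb^p(\ddd\eta\otimes\ddd z)}^{\theta}\,
  \|S\|_{\Leb^{p'}(\ddd\eta\otimes\ddd z)}^{1-\theta}.
\]
\end{theorem}

The second equation, of Bessel type, is
\begin{equation}\label{eq:bes}
  \cT f=-D_v^\sigma\bigl(|D_v^\sigma f|^{p-2}D_v^\sigma f\bigr)\qquad\text{in }\R^{1+2d}.
\end{equation}
Here $D_v^\sigma=(-\Delta_v)^{\sigma/2}$ acts on Lebesgue spaces by duality,
$\langle D_v^\sigma g,\varphi\rangle=\int g\,D_v^\sigma\varphi$.

\begin{theorem}\label{thm:bes}
Let $f\in\Leb^p(\R^{1+2d})$ with $D_v^\sigma f\in\Leb^p(\R^{1+2d})$, and suppose that
$\cT f=D_v^\sigma S$ in distributions for some $S\in\Leb^{p'}(\R^{1+2d})$. Then, with
$C=C(d,\sigma,p)$,
\[
  \|f\|_{\Leb^q(\R^{1+2d})}
  \le C\,\|D_v^\sigma f\|_{\Leb^p(\R^{1+2d})}^{\theta}\,
  \|S\|_{\Leb^{p'}(\R^{1+2d})}^{1-\theta}.
\]
\end{theorem}

Taking for $S$ the nonlinear flux of either equation gives an estimate for its solutions.

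\begin{corollary}
Let $f\in\Leb^p(\R^{1+2d})$ be a weak solution to \eqref{eq:gag} with
$E:=\|\Dv f\|_{\Leb^p}<\infty$, or to \eqref{eq:bes} with
$E:=\|D_v^\sigma f\|_{\Leb^p}<\infty$. Then $\|f\|_{\Leb^q}\le CE^{\theta+(p-1)(1-\theta)}$.
\end{corollary}

Theorems \ref{thm:gag} and \ref{thm:bes} are proved in \cite[Theorems 1.1 and 1.3]{N} for
sufficiently smooth $f$ and $S$ and for
\begin{equation}\label{eq:range}
  2-\frac{2\sigma}{2d+d\sigma+2\sigma}<p<2+\frac2d.
\end{equation}
This range, conjectured there to be optimal, is the one in which $q>\max\{p,p'\}$. As the
theorems above show, the inequalities remain true outside it. For $p\ge2+2/d$ one has $q\le p$,
so that they no longer express a gain over $\Leb^p$.

Our main purpose is to simplify the proof. In \cite{N}, $f$ is averaged over curves each of
which obeys the kinetic relation $\dot x=\dot t\,v$, and logarithmic oscillations keep this
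family of curves nondegenerate. We observe that \emph{it is enough to have the kinetic relation
on average over the velocity}, and that shearing a bump function achieves this
(Proposition~\ref{prop:rep}). The derivative of the resulting average has two terms: $\cT f$
tested against a bump in $v$, and $f$ tested against a bump in $v$ of mean zero. The hypotheses
control both at fixed $(t,x)$ (Lemma~\ref{lem:velocity}). This gives a pointwise bound for $f$
with independent time and velocity scales (Proposition~\ref{prop:pointwise}), which we then
choose at each point.

We thereby dispense with the oscillating trajectories and their matrix bounds, the fractional
antidivergence, the kernel estimates on $\R^{1+2d}$, the real interpolation lemma and the weak
Young inequality used in \cite{N}. The last of these is the source of the restriction
\eqref{eq:range}. We quote only the Hardy--Littlewood maximal theorem and, in the Bessel case,
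the classical integral formulas for $D_v^\sigma$ and its inverse.

\subsection*{Literature}
For $p=2$ the critical exponent can be reached through the fundamental solution of the
Kolmogorov equation; see \cite{PP} for local diffusion and \cite{IS,AIN,AN} for nonlocal
diffusion. Trajectories were used to prove kinetic Poincar\'e inequalities in \cite{GM,NZ}.
Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} constructed the critical ones and derived the
kinetic Sobolev inequality from them. Their method was extended to $p$-growth in \cite{DNZ} for
local diffusion and in \cite{N} for nonlocal diffusion. For $p\ne2$ we know of no earlier proof
of the nonlocal inequalities other than that of \cite{N}.

From \cite{DMNZ,DNZ,N} we keep the plan of differentiating a shrinking average. Power-law curves
similar to ours are considered in \cite[Section~1.1]{DMNZ} and set aside because they violate
the kinetic relation. Testing the equation against velocity profiles with prescribed moments is
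familiar from kinetic Poincar\'e inequalities; see \cite{AAMN}. In Lemma~\ref{lem:velocity}, the
use of the shifted source $S(v-h,h)$ is taken from \cite[Section~3.5.1]{N}, and the two decay
bounds in the Bessel case are standard; compare \cite[Lemma~A.1]{N}. Choosing the scale
pointwise in terms of maximal functions is Hedberg's method \cite{H}. The concluding iteration
over Lebesgue exponents is a self-improvement argument of the kind studied in \cite{BCLS}.
Maximal functions are combined with critical trajectories in \cite{N2} to prove transfer of
regularity.

\subsection*{Notation}
Implicit constants depend only on $d,\sigma,p$, and $B_R$ is the ball of radius $R$ about the
origin of $\R^d$. We denote by $M$ the centred Hardy--Littlewood maximal operator on $\R^N$. It
is bounded on $\Leb^m(\R^N)$ for $1<m<\infty$; see \cite[Chapter~I, Theorem~1]{St}. If $k\ge0$
is radial and nonincreasing, then its superlevel sets are balls, so that
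\begin{equation}\label{eq:radial}
  \int_{\R^N}k\,|g|\le\|k\|_{\Leb^1}\,Mg(0).
\end{equation}
We write $M_x$ and $M_v$ for $M$ acting in $x$ or in $v$ alone, and
\[
  M_{\cT}g(t,x,v):=\sup_{\tau>0}\frac1{2\tau}\int_{-\tau}^{\tau}|g(t+s,x+sv,v)|\dd s.
\]
The measure-preserving map $(t,x,v)\mapsto(t,x+tv,v)$ turns $M_{\cT}$ into $M$ acting in $t$.
By Fubini's theorem, all three operators are bounded on $\Leb^m(\R^{1+2d})$ for $1<m<\infty$.

\section{On the nonlocal velocity derivatives}

This section involves the velocity variable only, and it is the only place where the two models
need separate arguments. For $S=S(v,h)$ we set
\[
  \cN_pS(v):=\Bigl(\int_{\R^d}\bigl(|S(v,h)|+|S(v-h,h)|\bigr)^p\dd\eta(h)\Bigr)^{1/p},
\]
so that $\|\cN_pS\|_{\Leb^p}\le2\|S\|_{\Leb^p(\ddd\eta\otimes\ddd v)}$.

\begin{lemma}\label{lem:velocity}
Let $\varphi\in\Con_c^\infty(B_2)$ with $|\nabla\varphi|\le1$. For $v\in\R^d$ and $R>0$ put
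$\varphi_{v,R}(w):=R^{-d}\varphi((w-v)/R)$.
\begin{enumerate}[(i),itemsep=0.15cm]
  \item If $g$ is continuous and $\int\varphi=0$, then
        $|\langle g,\varphi_{v,R}\rangle|\lesssim R^\sigma\cN_p(\Dv g)(v)$.
  \item If $S\in\Leb^{p'}(\ddd\eta\otimes\ddd v)$, then
        $|\langle\Dvs S,\varphi_{v,R}\rangle|\lesssim R^{-\sigma}M(\cN_{p'}S)(v)$.
  \item If $g,D_v^\sigma g\in\Leb^p(\R^d)$ and $\int\varphi=0$, then
        $|\langle g,\varphi_{v,R}\rangle|\lesssim R^\sigma M(D_v^\sigma g)(v)$.
  \item If $S\in\Leb^{p'}(\R^d)$, then
        $|\langle D_v^\sigma S,\varphi_{v,R}\rangle|\lesssim R^{-\sigma}MS(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is dilation invariant, we may translate and dilate so that $v=0$ and $R=1$.

\emph{Gagliardo case.} In (i), H\"older's inequality gives
\[
  |\langle g,\varphi\rangle|
  =\Bigl|\int(g(h)-g(0))\varphi(h)\dd h\Bigr|
  \lesssim\int_{B_2}|\Dv g(0,h)|\,|h|^{d+\sigma}\dd\eta(h)
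  \lesssim\cN_p(\Dv g)(0).
\]
For (ii), let $\omega(h):=\min\{|h|^{1-\sigma},|h|^{-\sigma}\}$, which lies in
$\Leb^p(\ddd\eta)$. We have
\[
  |\Dv\varphi(w,h)|\lesssim\omega(h)\bigl(\one_{B_2}(w)+\one_{B_2}(w+h)\bigr).
\]
Replacing $w$ by $w-h$ in the contribution of the second term, we find
\[
  |\langle\Dvs S,\varphi\rangle|
  \lesssim\int_{B_2}\int\bigl(|S(w,h)|+|S(w-h,h)|\bigr)\omega(h)\dd\eta(h)\dd w
  \lesssim\int_{B_2}\cN_{p'}S\dd w.
\]

\emph{Bessel case.} We use the formula (see \cite[Section~3]{DPV})
\begin{equation}\label{eq:singular}
  D_v^\sigma\varphi(w)=c_{d,\sigma}\int\frac{\varphi(w)-\varphi(w+h)}{|h|^{d+\sigma}}\dd h.
\end{equation}
The numerator is $O(\min\{|h|,1\})$, and for $|w|\ge4$ it vanishes unless $w+h\in B_2$. Hence
$|D_v^\sigma\varphi(w)|\lesssim(1+|w|)^{-d-\sigma}$, and (iv) follows from \eqref{eq:radial}.

For (iii), let $\psi:=c'_{d,\sigma}|\cdot|^{\sigma-d}*\varphi$ be the Riesz potential of
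$\varphi$, so that $D_v^\sigma\psi=\varphi$; see \cite[Chapter~V, Section~1]{St}. Clearly
$|\psi|\lesssim1$. For $|w|\ge4$, the condition $\int\varphi=0$ gives
\[
  |\psi(w)|\lesssim\int_{B_2}\bigl||w-y|^{\sigma-d}-|w|^{\sigma-d}\bigr|\dd y
  \lesssim|w|^{-d-(1-\sigma)}.
\]
The same reasoning applied to $\nabla\varphi$ shows that $\psi\in\Sob^{1,p'}(\R^d)$. By
\eqref{eq:singular} and Minkowski's inequality, $D_v^\sigma\colon\Sob^{1,p'}\to\Leb^{p'}$ is
continuous. Approximating $\psi$ by test functions, we thus obtain
$\int g\varphi=\int(D_v^\sigma g)\psi$, and \eqref{eq:radial} gives (iii).
\end{proof}

\section{Kinetic averages}

\subsection{Representation formula}
Fix an even function $0\le\chi\in\Con_c^\infty(B_1)$ with $\int\chi=1$. For $a,b\in\R^d$ set
\[
  \Phi(a,b):=\chi(a)\chi(b-a),
  \qquad
  \Psi:=2\nabla_a\cdot\bigl((b-a)\Phi\bigr)-\nabla_b\cdot(b\,\Phi).
\]
Both functions belong to $\Con_c^\infty(B_1\times B_2)$, and $\Phi$ is a probability density.
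Since $\chi$ is even, $\int(b-a)\Phi(a,b)\dd b=0$ for every $a$. Therefore
\begin{equation}\label{eq:meanzero}
  \int\Psi(a,b)\dd b=0\qquad\text{for every }a\in\R^d.
\end{equation}

\begin{prop}\label{prop:rep}
Let $f\in\Con^1(\R^{1+2d})$, $z=(t,x,v)$ and $\kappa>0$. For $s\ge0$ define
\[
  \gamma=\gamma(s,a,b):=\bigl(t+s,\ x+sv+\tfrac12\kappa s^2a,\ v+\kappa sb\bigr),
  \qquad
  u(s):=\iint f(\gamma)\,\Phi\dd b\dd a.
\]
Then $u\in\Con^1([0,\infty))$, $u(0)=f(z)$, and for $s>0$,
\begin{equation}\label{eq:rep}
  u'(s)=\iint[\cT f](\gamma)\,\Phi\dd b\dd a+\frac1s\iint f(\gamma)\,\Psi\dd b\dd a.
\end{equation}
\end{prop}

\begin{proof}
Only \eqref{eq:rep} needs an argument. By the chain rule,
\begin{align*}
  \partial_s[f(\gamma)]
  &=[\cT f](\gamma)+\kappa s(a-b)\cdot[\nabla_xf](\gamma)+\kappa b\cdot[\nabla_vf](\gamma)\\
  &=[\cT f](\gamma)+\frac1s\bigl(2(a-b)\cdot\nabla_a+b\cdot\nabla_b\bigr)[f(\gamma)].
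\end{align*}
Multiply by $\Phi$ and integrate by parts in $(a,b)$.
\end{proof}

\subsection{A pointwise bound}
Given $f$ and $S$ as in one of the two theorems, put
\begin{equation}\label{eq:FG}
  (F,G):=
  \begin{cases}
    \bigl(\cN_p(\Dv f),\,M_v(\cN_{p'}S)\bigr)&\text{in Theorem~\ref{thm:gag}},\\[2pt]
    \bigl(M_v(D_v^\sigma f),\,M_vS\bigr)&\text{in Theorem~\ref{thm:bes}},
  \end{cases}
\end{equation}
and let $F^*:=M_{\cT}M_xF$ and $G^*:=M_{\cT}M_xG$.

\begin{prop}\label{prop:pointwise}
There is $C_0=C_0(d,\sigma,p)\ge1$ with the following property. If, in addition,
$f\in\Con^1\cap\Leb^m(\R^{1+2d})$ for some $m\in[1,\infty)$, then for all $z$ and all
$\tau,R>0$,
\begin{equation}\label{eq:pointwise}
  |f(z)|\le C_0\Bigl(\frac{\|f\|_{\Leb^m}}{(\tau^{d+1}R^{2d})^{1/m}}
  +R^\sigma F^*(z)+\tau R^{-\sigma}G^*(z)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Take $u$ from Proposition~\ref{prop:rep} with $\kappa=R/\tau$. Then
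\[
  |f(z)|\le\min_{[\tau/2,\tau]}|u|+\int_0^\tau|u'(s)|\dd s.
\]
For $\tau/2\le s\le\tau$, the map $(s,a,b)\mapsto\gamma$ is injective with Jacobian
$(\kappa^2s^3/2)^d\gtrsim(\tau R^2)^d$. Jensen's inequality therefore gives
\[
  \min_{[\tau/2,\tau]}|u|^m
  \le\frac2\tau\int_{\tau/2}^\tau\iint|f(\gamma)|^m\,\Phi\dd b\dd a\dd s
  \lesssim\frac{\|f\|_{\Leb^m}^m}{\tau^{d+1}R^{2d}}.
\]

To estimate $u'$, write $(t',x'):=(t+s,x+sv+\frac12\kappa s^2a)$. The equation for $f$ and, in
the Bessel case, the identity defining $D_v^\sigma f$ hold as distributions in the velocity for
almost every fixed time and position. (Test with tensor products whose velocity factor runs
through a countable dense set.) They thus hold at $(t',x')$ for almost every $(s,a)$. The
$b$-integrals in \eqref{eq:rep} are pairings of the form treated in Lemma~\ref{lem:velocity},
with centre $v$, radius $\kappa s$, and $\varphi$ a fixed multiple of $\Phi(a,\cdot)$ or
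$\Psi(a,\cdot)$. In view of \eqref{eq:meanzero}, the lemma yields
\[
  \Bigl|\int[\cT f](\gamma)\,\Phi\dd b\Bigr|\lesssim(\kappa s)^{-\sigma}G(t',x',v),
  \qquad
  \Bigl|\int f(\gamma)\,\Psi\dd b\Bigr|\lesssim(\kappa s)^{\sigma}F(t',x',v).
\]
As $a$ runs through $B_1$, the point $x'$ runs through a ball centred at $x+sv$. Hence, for
almost every $s>0$,
\[
  |u'(s)|\lesssim
  \bigl[\kappa^\sigma s^{\sigma-1}M_xF+\kappa^{-\sigma}s^{-\sigma}M_xG\bigr](t+s,x+sv,v).
\]
Both powers of $s$ are decreasing and integrable on $(0,\tau)$. By \eqref{eq:radial} with $N=1$,
\[
  \int_0^\tau|u'(s)|\dd s\lesssim(\kappa\tau)^\sigma F^*(z)+\tau(\kappa\tau)^{-\sigma}G^*(z).
\]
Since $\kappa\tau=R$, this proves \eqref{eq:pointwise}.
\end{proof}

\section{Proof of the Gagliardo--Nirenberg inequalities}

\begin{proof}[Proof of Theorems \ref{thm:gag} and \ref{thm:bes}]
Define $n$ and $r$ by
\[
  n:=2(d+1)+\frac{2d}\sigma,\qquad\frac1r:=\frac\theta p+\frac{1-\theta}{p'}.
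\]
From \eqref{eq:exponents} we read off
\begin{equation}\label{eq:relations}
  n\theta=d+1+\frac{2d}\sigma,\qquad n(1-\theta)=d+1,\qquad
  \frac1r-\frac1n=\frac1n\Bigl(d+\frac{2d}{\sigma p}\Bigr)=\frac1q.
\end{equation}
In particular, $1<r<n$ and $q>r$. Let $W:=(F^*)^\theta(G^*)^{1-\theta}$. H\"older's inequality
gives $\|W\|_{\Leb^r}\le\|F^*\|_{\Leb^p}^\theta\|G^*\|_{\Leb^{p'}}^{1-\theta}$. By
\eqref{eq:FG} and the maximal theorem, this is bounded by the right-hand side in the respective
theorem. We first assume that $f\in\Con^1$ and prove that
\begin{equation}\label{eq:goal}
  \|f\|_{\Leb^q}\lesssim\|W\|_{\Leb^r}.
\end{equation}

\smallskip
\emph{Step 1: choice of the scales.}
Let $m\ge1$ be such that $J(m):=\int|f|^m\dd z<\infty$. Consider a point $z$ at which
$\lambda:=|f(z)|/(3C_0)$ is positive and $F^*(z),G^*(z)$ are finite. Given $A>F^*(z)$ and
$B>G^*(z)$, choose
\[
  R:=(\lambda/A)^{1/\sigma},\qquad\tau:=\lambda^2/(AB),
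\]
so that $R^\sigma A=\tau R^{-\sigma}B=\lambda$. The three terms in the bracket in
\eqref{eq:pointwise} add up to at least $3\lambda$, and each of the last two is at most
$\lambda$. The first is therefore at least $\lambda$. By \eqref{eq:relations}, this means that
\[
  J(m)\ge\lambda^m\tau^{d+1}R^{2d}=\lambda^{m+n}\bigl(A^\theta B^{1-\theta}\bigr)^{-n}.
\]
Letting $A\downarrow F^*(z)$ and $B\downarrow G^*(z)$, we obtain
\begin{equation}\label{eq:hedberg}
  |f|^{m+n}\le(3C_0)^{m+n}J(m)\,W^n\qquad\text{almost everywhere}.
\end{equation}

\smallskip
\emph{Step 2: integration.}
Put $\delta:=r/n\in(0,1)$. Raising \eqref{eq:hedberg} to the power $\delta$ and integrating
gives
\begin{equation}\label{eq:step}
  J(\delta m+r)\le(3C_0)^{\delta m+r}\,\|W\|_{\Leb^r}^r\,J(m)^\delta.
\end{equation}
By \eqref{eq:relations}, the fixed point of $m\mapsto\delta m+r$ is $q=r/(1-\delta)$. As $J(q)$
is not yet known to be finite, we approach it from $m_0:=p$ by setting $m_{k+1}:=\delta m_k+r$.
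The $m_k$ lie between $p$ and $q$ and converge to $q$. With
$K:=(3C_0)^{\max\{p,q\}}\|W\|_{\Leb^r}^r$, induction in \eqref{eq:step} yields
\[
  J(m_k)\le K^{1+\delta+\dots+\delta^{k-1}}J(p)^{\delta^k}<\infty.
\]
Fatou's lemma now gives $J(q)\le K^{1/(1-\delta)}=K^{q/r}$, which is \eqref{eq:goal}. This
proves both theorems for $f\in\Con^1$.

\smallskip
\emph{Step 3: removal of the smoothness assumption.}
For $\zeta=(t_0,x_0,v_0)$, consider the Galilean translation
$z\mapsto\zeta\circ z:=(t_0+t,x_0+x+tv_0,v_0+v)$. It preserves Lebesgue measure, and composition
with it commutes with $\cT$, $\Dv$, $\Dvs$ and $D_v^\sigma$. Let $\rho_\varepsilon$ be a standard
mollifier on $\R^{1+2d}$, set
\[
  f_\varepsilon(z):=\int f(\zeta\circ z)\rho_\varepsilon(\zeta)\dd\zeta
  =\int f(z')\,\rho_\varepsilon\bigl(t'-t,\,x'-x-t(v'-v),\,v'-v\bigr)\dd z',
\]
and define $S_\varepsilon$ in the same way. Then $f_\varepsilon$ is smooth and solves the equation
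with source $S_\varepsilon$. By Minkowski's inequality, none of the norms in the hypotheses
increases. Since $f_\varepsilon\to f$ in $\Leb^p$, a subsequence converges almost everywhere,
and Fatou's lemma transfers the estimate from $f_\varepsilon$ to $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAMN}
D.~Albritton, S.~Armstrong, J.-C.~Mourrat, and M.~Novack.
\newblock Variational methods for the kinetic Fokker--Planck equation.
\newblock arXiv:1902.04037.

\bibitem{AIN}
P.~Auscher, C.~Imbert, and L.~Niebel.
\newblock Weak solutions to Kolmogorov--Fokker--Planck equations: regularity, existence and
uniqueness.
\newblock arXiv:2403.17464.

\bibitem{AN}
P.~Auscher and L.~Niebel.
\newblock Kinetic Sobolev spaces, 2026.
\newblock arXiv:2603.17491.

\bibitem{BCLS}
D.~Bakry, T.~Coulhon, M.~Ledoux, and L.~Saloff-Coste.
\newblock Sobolev inequalities in disguise.
\newblock {\em Indiana Univ. Math. J.}, 44(4):1033--1074, 1995.

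\bibitem{DPV}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
\newblock Hitchhiker's guide to the fractional Sobolev spaces.
\newblock {\em Bull. Sci. Math.}, 136(5):521--573, 2012.

\bibitem{DMNZ}
H.~Dietert, C.~Mouhot, L.~Niebel, and R.~Zacher.
\newblock Critical trajectories in kinetic geometry, 2025.
\newblock arXiv:2508.14868.

\bibitem{DNZ}
H.~Dietert, L.~Niebel, and R.~Zacher.
\newblock Nonlinear kinetic diffusion equations with $p$-growth, 2026.
\newblock arXiv:2605.18521.

\bibitem{GM}
J.~Guerand and C.~Mouhot.
\newblock Quantitative De Giorgi methods in kinetic theory.
\newblock arXiv:2103.09646.

\bibitem{H}
L.~I.~Hedberg.
\newblock On certain convolution inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{IS}
C.~Imbert and L.~Silvestre.
\newblock The weak Harnack inequality for the Boltzmann equation without cut-off.
\newblock {\em J. Eur. Math. Soc.}, 22(2):507--592, 2020.

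\bibitem{N}
L.~Niebel.
\newblock On the kinetic $p$-Laplace equation with nonlocal diffusion, 2026.
\newblock arXiv:2605.21080.

\bibitem{N2}
L.~Niebel.
\newblock Transfer of regularity by kinetic mollification along critical trajectories, 2026.
\newblock arXiv:2605.13582.

\bibitem{NZ}
L.~Niebel and R.~Zacher.
\newblock On a kinetic Poincar\'e inequality and beyond.
\newblock {\em J. Funct. Anal.}, 289(1):Paper No.~110899, 2025.

\bibitem{PP}
A.~Pascucci and S.~Polidoro.
\newblock The Moser's iterative method for a class of ultraparabolic equations.
\newblock {\em Commun. Contemp. Math.}, 6(3):395--417, 2004.

\bibitem{St}
E.~M.~Stein.
\newblock {\em Singular integrals and differentiability properties of functions}.
\newblock Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
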